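\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\Or}{\mathrm O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}

\begin{document}

\title[Hyperbolic manifolds with no homology in high degrees]
{Hyperbolic manifolds with no rational homology in high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d$ and every $n$ larger than about $2d\log d$ there are
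closed hyperbolic $n$-manifolds whose rational homology vanishes in all degrees
$\ge n-d$. Such manifolds occur in every commensurability class of closed
arithmetic manifolds of simplest type, their injectivity radius can be made
arbitrarily large, and in these degrees the Hodge Laplacian is bounded below by a
positive constant depending only on $n$. Their orientation covers have free
orientation-reversing isometries that act trivially on rational homology in
degrees $\le d$. We also obtain examples with totally geodesic boundary.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

Most of what is known about the homology of negatively curved manifolds of large
dimension says that it is big. The strict hyperbolization of
Charney-Davis~\cite{CD}, its relative version studied by Belegradek~\cite{Bel},
and the Riemannian version of Ontaneda~\cite{Ont} all produce manifolds whose
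homology surjects onto that of the input. They are assembled from copies of a
fixed hyperbolic manifold with corners, and Belegradek
asked~\cite[Section 3]{Bel} how complicated, and how simple, the topology of this
block can be.

The block is cut out of a closed arithmetic hyperbolic manifold of simplest type,
that is, one defined by a quadratic form, and the same question makes sense for
these closed manifolds. It is well understood how to make them complicated:
by Millson~\cite{Mil} and Millson-Raghunathan~\cite{MR}, all Betti numbers become
positive in suitable congruence covers. In particular, there is no vanishing
theorem of Matsushima type in any degree, and a Betti number can only vanish because
the lattice was specially chosen. The published vanishing theorems for families of
closed hyperbolic manifolds that I am aware of concern low dimensions. There are
rational homology $3$-spheres of arbitrarily large injectivity
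radius~\cite{CalDun, BosEll}, and the congruence $7$-manifolds that come from
triality have zero first Betti number~\cite{BC-tri}.

The purpose of this paper is to show that in large dimensions an arbitrarily long
string of consecutive Betti numbers can vanish. For an integer $d\ge 1$ let $e(d)$
be the least odd number $e$ such that
\[
\lcm(1,3,5,\dots,e)>2d+2 .
\]
Thus $e(d)=5$ for $d\le 6$, and $e(d)=7$ for $7\le d\le 51$. By the prime number
theorem $e(d)\sim\log d$.

\begin{thm}\label{intro-thm: main}
Let $d\ge 1$, $n>(2d+2)\,e(d)$, and $r>0$. Then every closed arithmetic hyperbolic
$n$-manifold of simplest type is commensurable to a closed hyperbolic manifold $M$
of injectivity radius $>r$ such that
\[
H_i(M;\Q)=0\qquad\text{for all }\ i\ge n-d .
\]
\end{thm}

For example, in each dimension $n\ge 31$ there are closed hyperbolic manifolds with
$b_n=b_{n-1}=b_{n-2}=0$. For large $n$ the vanishing extends over the top
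$\left(\frac12-o(1)\right)n/\log n$ degrees.

The manifold $M$ is non-orientable, since $H_n(M;\Q)=0$. In terms of orientable
manifolds the theorem reads as follows.

\begin{cor}\label{intro-cor: involution}
If $n>(2d+2)\,e(d)$, then there are closed orientable hyperbolic $n$-manifolds $N$
of arbitrarily large injectivity radius that admit a free orientation-reversing
isometric involution acting as the identity on $H_j(N;\Q)$ for all $j\le d$.
\end{cor}

By contrast, a nontrivial isometry of a closed orientable hyperbolic surface always acts
nontrivially on the first homology. Combining Theorem~\ref{intro-thm: main} with
work of Bergeron-Clozel~\cite{BC} we see that the vanishing is uniform.

\begin{cor}\label{intro-cor: gap}
There is $\varepsilon=\varepsilon(n)>0$ such that the manifolds $M$ in
Theorem~\ref{intro-thm: main} can be chosen so that for each $i\ge n-d$ every
eigenvalue of the Hodge Laplacian on $i$-forms is $\ge\varepsilon$.
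\end{cor}

Compact hyperbolic manifolds with totally geodesic boundary are basic examples of
aspherical manifolds that are hyperbolic relative to the
boundary~\cite[Proposition 13.1]{Bel}. Their homology can be equally small.

\begin{thm}\label{intro-thm: boundary}
If $n>(2d+2)\,e(d)$, then there is a compact connected hyperbolic $n$-manifold $R$
with nonempty totally geodesic boundary such that $H_i(R;\Q)$ and
$H_i(\partial R;\Q)$ vanish for all $i\ge n-d$.
\end{thm}

The one deep input is a theorem of Bergeron-Millson-Moeglin~\cite{BMM}, by which
the homology of a congruence manifold of simplest type in codimension $<n/3$ is
spanned by totally geodesic submanifolds. Like~\cite{BC}, it uses Arthur's
classification~\cite{Art}, and is stated under the hypotheses made in that book.
Proofs of the last of these hypotheses appear in the preprints~\cite{AGIKMS, HD}.
Our results have the same status as those of~\cite{BMM, BC}.

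Starting from~\cite{Mil, MR}, one customarily passes to a deep congruence subgroup
in order to make geodesic submanifolds orientable. We go the other way, and arrange
that {\it all} the submanifolds of codimension $\le d$ that appear in~\cite{BMM}
are non-orientable, so that none of them carries a rational homology class. By the
strong approximation theorem of Eichler and Kneser, this is ensured by a condition
at each prime: the level subgroup should contain an element of determinant $-1$ and
trivial spinor norm fixing any given $d$ vectors.

The difficulty is that the lattice must also be torsion-free. Minkowski's method of
passing to a principal congruence subgroup is not available, because it destroys
all elements of determinant $-1$; in fact, each of our level subgroups is full of
involutions. The new ingredient is to use several primes at which the torsion is of
incompatible types. At one prime every element has at most $2d+2$ eigenvalues
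different from $1$. At the others we use orthogonal groups over field extensions of
degrees $3,5,7,\dots$, which forces the number of such eigenvalues to be divisible by
each of these degrees.

These results fall short of what one would most like to have, namely negatively
curved homology spheres of large dimension. They say nothing about torsion in
homology or about the homology of $M$ in low degrees, and they do not produce a
Charney-Davis block. For orbifolds the argument gives vanishing in all degrees
$>2n/3$ (see Remark~\ref{rmk: orbifold}), but I do not know how to remove the
logarithm for manifolds.

\begin{quest}
Is there $c<1$ such that for all large $n$ some closed hyperbolic $n$-manifold has
no rational homology in degrees $>cn$? Can $c$ be taken arbitrarily close to $1/2$?
\end{quest}

Here is an outline of the paper. Section~\ref{sec: cycles} reviews arithmetic
manifolds and the theorem of Bergeron-Millson-Moeglin. The local condition that
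makes geodesic cycles non-orientable is introduced in Section~\ref{sec: reversing},
and in Section~\ref{sec: extensions} we verify it for the level subgroups that come
from field extensions. Theorem~\ref{intro-thm: main} and its corollaries are proved
in Section~\ref{sec: proof}, and Theorem~\ref{intro-thm: boundary} in
Section~\ref{sec: boundary}.

\section{Arithmetic manifolds and geodesic cycles}
\label{sec: cycles}

We refer to~\cite{OM} for background on quadratic forms. Let $k\ne\Q$ be a totally
real number field with ring of integers $\OO$ and ring of finite adeles $\A_f$. We
view $k$ as a subfield of $\R$, and a subscript $\p$ denotes completion at a prime
$\p$ of $\OO$. A quadratic space $(V,q)$ of dimension $n+1$ over $k$ is called
{\it admissible} if it has signature $(n,1)$ over $\R$ and is positive definite at all
other real places. For $n\ge 4$ every closed arithmetic hyperbolic $n$-manifold of
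simplest type is commensurable to the quotient of the hyperbolic space by the
orthogonal group of a lattice in such a space.

Let $B(x,y)=q(x+y)-q(x)-q(y)$. If $q(w)\ne 0$, the reflection in $w$ is
\[
s_w(x)=x-\frac{B(x,w)}{q(w)}\,w ,
\]
and the {\it spinor norm} is the homomorphism $\theta\co\Or(V)\to k^\times/k^{\times2}$
with $\theta(s_w)=q(w)$. We write $\Or'(V)$ for the subgroup on which both $\det$ and
$\theta$ are trivial, and use the same notation over completions of $k$. If $Z$ is a
nondegenerate subspace of $V$, we identify $\Or(Z)$ with the pointwise stabilizer
of $Z^\perp$; this is compatible with $\det$ and $\theta$.

The hyperbolic space $\HH^n$ is the set of negative lines in $V\otimes_k\R$. An
element of $\Or(V)$ with trivial spinor norm preserves each of the two cones of
negative vectors, and therefore it preserves the orientation of $\HH^n$ exactly when
its determinant is $1$.

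For a compact open subgroup $K$ of $\Or(V)(\A_f)$, the group
$\Lambda_K=\Or(V)\cap K$ acts properly and cocompactly on $\HH^n$. Call $K$
{\it small} if $\Lambda_K$ is a torsion-free subgroup of $\Or'(V)$. In this case
$Y_K=\Lambda_K\backslash\HH^n$ is a closed orientable manifold. Every $K$ contains a
small open subgroup. Indeed, a principal congruence condition removes the torsion and the
elements of determinant $-1$. Since $\Lambda_K$ is finitely generated, only finitely
many square classes occur as its spinor norms. Each nontrivial one stays nontrivial
at some prime, and so is excluded by a congruence condition at that prime.

A subspace $U\subset V$ is {\it positive} if $q$ is positive definite on $U$ at every
real place. If $\dim U=j$, the negative lines orthogonal to $U$ form a totally
geodesic subspace $\HH_U\subset\HH^n$ of codimension $j$. For small $K$ the quotient
\[
Z_U=\big(\Lambda_K\cap\Or(U^\perp)\big)\backslash\HH_U
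\]
is a closed orientable $(n-j)$-manifold immersed in $Y_K$.

\begin{thm}[Bergeron-Millson-Moeglin]\label{thm: BMM}
If $K$ is small and $j<n/3$, then $H_{n-j}(Y_K;\Q)$ is spanned by the fundamental
classes of the manifolds $Z_U$, where $U$ runs over the positive $j$-dimensional
subspaces of $V$.
\end{thm}

This is the Poincar\'e dual form of~\cite[Theorems 1.5 and 1.14]{BMM}, the cycles being
those of~\cite[\S1.4]{BMM} (we use the numbering of the arXiv version). We apply it
as follows.

\begin{prop}\label{prop: criterion}
Let $\Delta$ be a torsion-free discrete group of isometries of $\HH^n$ that contains
$\Lambda_K$ for some small $K$, and let $0\le j<n/3$. Suppose that for each positive
$j$-dimensional subspace $U$ some element of $\Delta$ maps $\HH_U$ to itself reversing
its orientation. Then $H_{n-j}(\Delta\backslash\HH^n;\Q)=0$.
\end{prop}

\begin{proof}
The map $Y_K\to\Delta\backslash\HH^n$ is a finite covering, so it is onto in rational
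homology. By Theorem~\ref{thm: BMM} it suffices to show that the fundamental class of
each $Z_U$ goes to zero. If $\Delta_U$ is the stabilizer of $\HH_U$ in $\Delta$, then
$Z_U\to\Delta\backslash\HH^n$ factors through $\Delta_U\backslash\HH_U$. The latter is
a connected non-orientable $(n-j)$-manifold, so its rational homology vanishes in
degree $n-j$.
\end{proof}

\section{Reversing the orientation of cycles}
\label{sec: reversing}

We say that a compact open subgroup $K_\p$ of $\Or(V_\p)$ is {\it $d$-reversing} if any
$d$ vectors of $V_\p$ are simultaneously fixed by some $g\in K_\p$ with $\det g=-1$ and
$\theta(g)=1$. A lattice is called {\it integral} if $q$ takes integer values on it. An
integral lattice over a local ring is {\it unimodular} if the Gram matrix of $B$ has unit
determinant.

\begin{prop}\label{prop: global}
Let $L$ be a lattice in $V$, and let $K=\prod_\p K_\p$, where each $K_\p$ is
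$d$-reversing and $K_\p=\Or(L_\p)$ for almost all $\p$. Assume $n\ge d+4$. Then for every
positive subspace $U$ of dimension $\le d$ there is $\delta\in\Lambda_K$ that fixes $U$
pointwise and satisfies $\det\delta=-1$, $\theta(\delta)=1$. In particular, $\delta$ maps
$\HH_U$ to itself reversing its orientation.
\end{prop}

\begin{proof}
Let $Z=U^\perp$. This is an admissible space of dimension $\ge 5$. It represents $1$ at
every place, so by the Hasse-Minkowski theorem there is $z\in Z$ with $q(z)=1$. Put
\[
\Omega_\p=s_zK_\p\cap\Or'(Z_\p).
\]
This set is open in $\Or'(Z_\p)$. It is nonempty, for if $g\in K_\p$ fixes a basis of $U$
and has $\det g=-1$, $\theta(g)=1$, then $s_zg\in\Omega_\p$. For almost all $\p$ we have
$s_z\in K_\p=\Or(L_\p)$, and then $\Omega_\p=\Or(L_\p)\cap\Or'(Z_\p)$. Thus
$\prod_\p\Omega_\p$ is a nonempty open subset of the restricted product of the groups
$\Or'(Z_\p)$.

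Since $\dim Z\ge3$ and $Z$ is isotropic at a real place, the strong approximation
theorem~\cite[104:4]{OM} says that $\Or'(Z)$ is dense in this restricted product. Choose
$h\in\Or'(Z)$ lying in every $\Omega_\p$. Then $\delta=s_zh$ lies in $\Lambda_K\cap\Or(Z)$
and has determinant $-1$ and trivial spinor norm. The last assertion follows because
$\HH_U$ is the hyperbolic space of $Z$.
\end{proof}

To find $d$-reversing subgroups we use the following lemma, which holds in every residue
characteristic. No nondegeneracy is assumed of the vectors $u_i$.

\begin{lem}\label{lem: local}
Let $F$ be a $p$-adic field, and let $P$ be a unimodular lattice of rank $\ge 2d+2$, not
necessarily of full rank, in a quadratic space over $F$. Then for any vectors
$u_1,\dots,u_d$ of the space and any unit $a$ of $F$ there is $w\in P$ that is orthogonal
to $u_1,\dots,u_d$ and has $q(w)=a$.
\end{lem}

\begin{proof}
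The vectors of $P$ orthogonal to all the $u_i$ form a direct summand $P_0$ of corank
$\le d$. Let a bar denote reduction modulo the maximal ideal. The form $\bar B$ is
nondegenerate on $\bar P$, and $\bar P_0$ has codimension $\le d$, so the restriction of
$\bar B$ to $\bar P_0$ has rank $\ge 2$. It is diagonalizable in odd characteristic and
alternating in characteristic $2$. In either case $\bar P_0$ contains a plane on which
$\bar B$ is nondegenerate.

Lift this plane to a sublattice $P_1\subset P_0$ of rank $2$. A nondegenerate binary
quadratic form over a finite field is either hyperbolic or the norm form of the quadratic
extension, so it represents $\bar a$. As $\bar B$ is nondegenerate on $\bar P_1$, Hensel's
lemma lifts the solution to $w\in P_1$ with $q(w)=a$.
\end{proof}

\begin{cor}\label{cor: full group}
If $L_\p$ is an integral lattice in $V_\p$ that contains a unimodular sublattice of rank
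$\ge 2d+2$, then $\Or(L_\p)$ is $d$-reversing.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem: local} with $a=1$. The reflection $s_w$ preserves $L_\p$, fixes the
given vectors, and has determinant $-1$ and trivial spinor norm.
\end{proof}

\section{Level subgroups from field extensions}
\label{sec: extensions}

For a linear operator $g$ on a finite-dimensional vector space let $\rho(g)$ be the number
of its eigenvalues different from $1$, counted with multiplicity. Equivalently, $\rho(g)$
is the codimension of the generalized $1$-eigenspace.

\begin{prop}\label{prop: extension}
Let $e$ be an odd positive integer, let $\p$ be a prime not dividing $2$, and let
$L_\p=L_\p'\perp L_\p''$ be an integral lattice in $V_\p$, where $L'_\p$ is unimodular of
rank $>(2d+2)e$. Then $\Or(L_\p)$ has an open subgroup $K_\p(e)$ such that\newline
\rm (i)\it\ $K_\p(e)$ is $d$-reversing;\newline
\rm (ii)\it\ for each $g\in K_\p(e)$ the reduction $\bar g$ of $g$ modulo $\p$ has
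$\rho(\bar g)=et$ for some integer $0\le t\le 2d+2$;\newline
\rm (iii)\it\ $K_\p(e)$ is normalized by $\Or(L''_\p)$.
\end{prop}

\begin{proof}
Let $E$ be the unramified extension of $k_\p$ of degree $e$, with ring of integers $\OO_E$.
Let $W=\OO_E^{\,2d+2}$ with the quadratic form $Q(x)=x_1^2+\dots+x_{2d+2}^2$. Since $E$ is
unramified and $\p$ is odd, $(W,\Tr_{E/k_\p}\circ\, Q)$ is a unimodular $\OO_\p$-lattice of
rank $(2d+2)e$. At an odd prime, unimodular lattices are classified by rank and
determinant~\cite[\S92]{OM}, so any one of them is an orthogonal summand of any other of
larger rank. Hence we can write $L_\p=W\perp W'$ with $W\subset L'_\p$.

The group $\Or(W,Q)$ of $\OO_E$-linear isometries preserves the trace form. Define
\[
K_\p(e)=\{g\in\Or(L_\p)\ :\ g\equiv h\oplus 1_{W'} \bmod\p\ \text{ for some }h\in\Or(W,Q)\}.
\]
This is the preimage of a subgroup under reduction modulo $\p$, so it is an open subgroup.
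Part (iii) holds because $\Or(L_\p'')$ commutes with each $h\oplus 1_{W'}$. The generalized
$1$-eigenspace of $\bar h$ is a subspace of $W/\p W$ over the residue field of $E$, which has
degree $e$ over that of $k_\p$. This proves (ii).

It remains to prove (i). Choose a basis $x_1,\dots,x_e$ of $\OO_E$ over $\OO_\p$, and let
$D=\det\big(\Tr(x_\alpha x_\beta)\big)$, which is a unit. The norm of an unramified extension
is onto on units, so $D=N_{E/k_\p}(a)$ for some unit $a$ of $E$. Given $d$ vectors of $V_\p$,
let $u_1,\dots,u_d$ be their orthogonal projections to the span of $W$. By
Lemma~\ref{lem: local}, applied over $E$, there is $w\in W$ with $Q(w)=a$ that is
$Q$-orthogonal to all the $u_i$. Let $h\in\Or(W,Q)$ be the $E$-linear reflection in $w$, and
let $g=h\oplus1_{W'}$. Then $g$ lies in $K_\p(e)$ and fixes the given vectors.

As an isometry of $V_\p$, the map $g$ is $-1$ on the $e$-dimensional subspace $Ew$ and the
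identity on its orthogonal complement. Hence $\det g=(-1)^e=-1$. Also $g$ is the product of the
reflections in an orthogonal basis of $Ew$, so $\theta(g)$ is the determinant of $q$ on $Ew$.
Computing in the basis $x_\alpha w$ we get
\[
\theta(g)=\det\big(\Tr(a\,x_\alpha x_\beta)\big)=N_{E/k_\p}(a)\,D=D^2,
\]
which is a square.
\end{proof}

\section{Proving the vanishing theorem}
\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{intro-thm: main}]
Let $V$ be an admissible space that defines the given commensurability class. Since $e(d)\ge5$,
we have $n>10d+10$; in particular $d<n/3$.

First we choose a lattice. By the Hasse-Minkowski theorem there is $v\in V$ with $q(v)=1$. Let
$V'=v^\perp$, which has dimension $n$. Any integral lattice in $V'$ is unimodular at almost all
primes. At each of the remaining primes $V'_\p$ splits off $d+1$ hyperbolic planes, because an
anisotropic $\p$-adic space has dimension $\le4$. So $V'_\p$ has an integral lattice with a
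unimodular summand of rank $2d+2$. A lattice can be altered at will at finitely many
primes~\cite[\S81]{OM}, and we get an integral lattice $L'$ in $V'$ such that every $L'_\p$
contains a unimodular sublattice of rank $\ge 2d+2$. Put $L=L'\perp\OO v$. (The vector $v$ will
be used in Section~\ref{sec: boundary}.)

Next we choose the primes. Suppose $\gamma\in\Or(L)$ moves some point of $\HH^n$ by at most $2r$.
Then the eigenvalues of $\gamma$ have absolute value $\le \exp(2r)$, and at every other real place
they have absolute value $1$. The coefficients of the characteristic polynomial of $\gamma$ are
therefore elements of $\OO$ all of whose conjugates are bounded in terms of $n$ and $r$. So these
polynomials form a finite set $\mathcal F$. Write each $f\in\mathcal F$ as
\[
f(x)=(x-1)^{m}f_0(x),\qquad f_0\in\OO[x],\quad f_0(1)\ne0 .
\]
For $e=1,3,\dots,e(d)$ pick distinct primes $\p_e$ that divide neither $2$ nor any of the numbers
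$f_0(1)$, and at which $L'$ is unimodular. Let $K=\prod_\p K_\p$, where $K_{\p_e}$ is the group
$K_{\p_e}(e)$ of Proposition~\ref{prop: extension}, and $K_\p=\Or(L_\p)$ at all other primes. The
proposition applies because $L'$ has rank $n>(2d+2)\,e(d)$. Set $\Lambda=\Lambda_K$; this is a
subgroup of finite index in $\Or(L)$.

We claim that every nontrivial element of $\Lambda$ moves every point of $\HH^n$ by more than $2r$.
Suppose $\gamma\in\Lambda$ moves some point by at most $2r$. Its characteristic polynomial lies in
$\mathcal F$, so by the choice of $\p_e$ the multiplicity of the root $1$ does not change upon
reduction modulo $\p_e$. By Proposition~\ref{prop: extension}(ii), $\rho(\gamma)$ is divisible by each
of $1,3,\dots,e(d)$, and the case $e=1$ shows that $\rho(\gamma)\le 2d+2$. By the definition of $e(d)$
this forces $\rho(\gamma)=0$, that is, $\gamma$ is unipotent. But $k\ne\Q$, so $\gamma$ lies in a compact
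orthogonal group at some real place, and hence $\gamma=1$. This proves the claim.

Thus $\Lambda$ acts freely on $\HH^n$, and $M=\Lambda\backslash\HH^n$ is a closed hyperbolic manifold of
injectivity radius $>r$ in the given commensurability class. Every $K_\p$ is $d$-reversing, by
Corollary~\ref{cor: full group} and Proposition~\ref{prop: extension}(i). By
Proposition~\ref{prop: global} the hypothesis of Proposition~\ref{prop: criterion} holds for
$\Delta=\Lambda$ and each $j\le d$, and therefore $H_{n-j}(M;\Q)=0$ for $0\le j\le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-cor: involution}]
Let $N\to M$ be the orientation cover, with deck transformation $\iota$. Since $\iota$ reverses the
fundamental class, Poincar\'e duality identifies the $(-1)$-eigenspace of $\iota$ on $H^j(N;\Q)$ with the
$(+1)$-eigenspace on $H_{n-j}(N;\Q)$. The latter is $H_{n-j}(M;\Q)$, which vanishes for $j\le d$. So
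$\iota$ acts as the identity on $H^j(N;\Q)$, and hence on its dual $H_j(N;\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-cor: gap}]
By~\cite[Th\'eor\`eme 1.3]{BC}, for $0\le j\le n/2-1$ there is $\varepsilon(n,j)>0$ such that on any
congruence hyperbolic $n$-manifold of simplest type all nonzero eigenvalues of the Laplacian on $j$-forms
are $\ge\varepsilon(n,j)$. Let $\varepsilon$ be the least of these constants. The manifold $M$ constructed
above is covered by an orientable congruence manifold $Y=Y_{K'}$, where $K'\subset K$ is small. Let
$\omega$ be an eigenform of degree $i\ge n-d$ on $M$. Its eigenvalue is nonzero because $H^i(M;\R)=0$.
Pulling $\omega$ back to $Y$ and applying the Hodge star gives an eigenform of degree $n-i\le d$ with the
same eigenvalue, which is therefore $\ge\varepsilon$.
\end{proof}

\begin{rmk}\label{rmk: orbifold}
The factor $e(d)$ is spent entirely on removing torsion and short geodesics. If $n\ge18$, then the lattice
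$L$ can be chosen as above for the largest integer $d<n/3$, and Proposition~\ref{prop: global} applies to
$K=\prod_\p\Or(L_\p)$. The proof of Proposition~\ref{prop: criterion} works for orbifolds as well, because
the quotient of $\HH_U$ by a discrete group containing an orientation-reversing element has no top-dimensional
rational homology. Hence $\Or(L)\backslash\HH^n$ has no rational homology in degrees $>2n/3$.
\end{rmk}

\section{Examples with geodesic boundary}
\label{sec: boundary}

\begin{proof}[Proof of Theorem~\ref{intro-thm: boundary}]
We keep the notation of Section~\ref{sec: proof}, and write $\HH_v$ for the hyperplane orthogonal to $v$.
The reflection $s_v$ lies in $\Or(L)$, and by Proposition~\ref{prop: extension}(iii) it normalizes $K$. Hence
it induces an isometry of $M$. The fixed point set of an isometry is a disjoint union of closed embedded totally
geodesic submanifolds, so the image $F$ of $\HH_v$ in $M$ is a closed embedded totally geodesic hypersurface.
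Let $R'$ be the result of cutting $M$ open along $F$.

Each component of $\partial R'$ is isometric to $\Delta\backslash\HH_v$, where $\Delta$ consists of the elements
of $\Lambda$ that preserve $\HH_v$ and each of its sides. The hyperplane $\HH_v$ is the hyperbolic space of the
admissible space $V'$. The group $\Delta$ acts on it freely, and contains the lattice defined by any small open
subgroup of $K\cap\Or(V')(\A_f)$.

Let $U'\subset V'$ be positive of dimension $j\le d-1$, and let $\delta\in\Lambda$ be given by
Proposition~\ref{prop: global} for $U=U'\perp kv$. Since $\delta$ fixes $v$ and preserves the two cones of negative
vectors, it lies in $\Delta$. It reverses the orientation of $\HH_U$, which is the subspace of $\HH_v$ determined by
$U'$. As $d-1<(n-1)/3$, Proposition~\ref{prop: criterion} applied to $V'$ gives $H_{n-1-j}(\partial R';\Q)=0$ for
$0\le j\le d-1$. In other words, $H_i(\partial R';\Q)=0$ for $i\ge n-d$.

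Finally, $M$ is the union of a copy of $R'$ and a tubular neighborhood of $F$, glued along $\partial R'$. In the
Mayer-Vietoris sequence
\[
H_i(\partial R';\Q)\longrightarrow H_i(R';\Q)\oplus H_i(F;\Q)\longrightarrow H_i(M;\Q)
\]
both outer terms vanish for $i\ge n-d$, and hence so does $H_i(R';\Q)$. We take $R$ to be any component of $R'$.
\end{proof}

\end{document}
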